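\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Gt}{\mathrm G_2}
\newcommand{\D}{\mathcal D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fd}{\mathfrak d}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fsp}{\mathfrak{sp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cas}{Cas}
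\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Deformations of the canonical $\Gt$-instanton on\\
normal homogeneous nearly $\Gt$ manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} We give a short proof of Singhal's theorem describing
the infinitesimal deformations of the canonical connection on the four
normal homogeneous nearly $\Gt$ manifolds $G/H$, for the structure
groups $H$ and $\Gt$. The proof uses no spinors and no explicit bases.
Deformations are obtained by differentiating a $\Gt$-invariant identity
in the Lie algebra of $G$, and a dimension count shows that this
accounts for all those which do not preserve the structure group $H$.
As a consequence, these deformations are spanned by contractions of
Killing fields with invariant $2$-forms.

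\tableofcontents

\section{Introduction}

A $\Gt$ structure $\varphi$ on a $7$-manifold is nearly parallel if
\[
d\varphi=\tau_0*\varphi
\]
for a constant $\tau_0\neq0$. A connection is a \emph{$\Gt$-instanton}
if its curvature $F$ satisfies $F\wedge*\varphi=0$. Harland--N\"olle
\cite{HN} showed that every nearly $\Gt$ manifold carries such an
instanton, the canonical connection on its tangent bundle. Further
examples and their deformations are studied by Ball--Oliveira \cite{BO}
and Waldron \cite{Wal}.

The compact simply connected homogeneous nearly $\Gt$ manifolds were
classified in \cite{FKMS}. The normal ones are the round and squashed
$7$-spheres, the Berger space and the Aloff--Wallach space $N(1,1)$. On
such a space $G/H$ the canonical connection may be given the structure
group $H$ or $\Gt$. In \cite[Theorem 4.6]{Sin} Singhal determined its
infinitesimal deformations in all these cases. In this article we give a
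simpler proof of that result, which is Theorem \ref{thm:main} below.

The proof in \cite{Sin} adapts the method of Charbonneau--Harland
\cite{CH} for nearly K\"ahler $6$-manifolds and has two steps. First, a
Schr\"odinger--Lichnerowicz formula with torsion expresses the square of
a Dirac operator through Casimir operators, which leaves finitely many
candidate representations. Second, one must decide the sign of the Dirac
eigenvalue on each candidate. In dimension $6$ a symmetry of the
spectrum makes this unnecessary. In dimension $7$ it takes ten separate
computations with explicit bases and equivariant maps
\cite[\S4.4]{Sin}. Ghosh \cite{Gh1,Gh2} uses the same two-step scheme
for Dirac eigenvalues on the round and squashed spheres.

We base both steps on one identity. Write $\fg=\h\oplus\m$ and
$\fg_2=\h\oplus\q$. With a suitable scaling, an orthonormal basis of
$\m$ satisfies
\begin{equation}\label{eq:intro}
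\sum_{i,j}\varphi_{ijk}[e_i,e_j]=6e_k .
\end{equation}
This gives the Casimir condition in a few lines. Moreover
\eqref{eq:intro} is preserved when the basis is rotated by $\Gt$, so
each element of $\q$ solves its linearisation. This bounds the
multiplicities in the deformation space from below. A solution
$\m\to\fg$ of the linearised equation is determined by its
$\m$-component, which bounds them from above. The two bounds agree. Only
one candidate, the $5$-dimensional representation on the squashed
sphere, has to be checked separately.

Several ingredients are known. The use of Frobenius reciprocity and
Casimir operators follows \cite{AS,CH,Sin}. Proposition \ref{prop:cas}
is a special case of the formula for the square of Kostant's Dirac
operator \cite{Kos,Agr}, and corresponds to
\cite[Proposition 4.2]{Sin}. We prove it by squaring the curl operator,
as Ekhammar--Nilsson \cite{EN} do on the squashed sphere. The $\Gt$
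symmetry of \eqref{eq:intro} is that of the octonionic Nahm equations,
see \cite{He}. The solutions it produces are the contractions of Killing
fields with parallel $2$-forms, introduced in
\cite[Proposition 9]{CH} and used in \cite[\S4.5]{Sin} to interpret part
of the answer after it had been computed. What is new here is the
matching upper bound, which turns this construction into a proof. No
result of \cite{Sin} is used.

In \S\ref{sec:prelim} we fix conventions and list the representations
with small Casimir eigenvalue. In \S\ref{sec:def} we write the
linearised instanton equation in terms of the curl operator. In
\S\ref{sec:hom} we solve it on the four spaces and describe the
solutions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Nearly parallel $\Gt$ structures}

Let $(M,\varphi)$ be a nearly $\Gt$ manifold with metric
$\langle\,,\rangle$, and put $\psi=*\varphi$. The cross product is
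defined by $\langle X\times Y,Z\rangle=\varphi(X,Y,Z)$. We work in an
orthonormal frame $e_1,\dots,e_7$ and sum over repeated indices. We need
the standard contraction identities \cite[Appendix A]{Kar}
\begin{equation}\label{eq:contr}
\varphi_{ijk}\varphi_{ijl}=6\delta_{kl},\qquad
\varphi_{ijk}\varphi_{pqk}
=\delta_{ip}\delta_{jq}-\delta_{iq}\delta_{jp}-\psi_{ijpq}.
\end{equation}
We identify $2$-forms with skew-symmetric endomorphisms. There is an
orthogonal splitting $\Lambda^2=\Lambda^2_7\oplus\fg_2$, where
$\Lambda^2_7$ consists of the maps $Y\mapsto X\times Y$. Thus
\begin{equation}\label{eq:g2}
\beta\in\fg_2
\iff \varphi_{ijk}\beta_{ij}=0\ \text{ for all }k
\iff \beta\wedge\psi=0 .
\end{equation}
The \emph{canonical connection} is
$\nabla_XY=\nabla^{LC}_XY-\frac{\tau_0}{12}X\times Y$. It preserves
$\varphi$, and its torsion is $-\frac{\tau_0}{6}X\times Y$.

\subsection{Casimir operators}

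Let $\fg$ be a compact semisimple Lie algebra with Killing form $B$. We
always use the inner product $\langle\,,\rangle=-\frac1{30}B$. For a
subalgebra $\mathfrak l$ with orthonormal basis $x_a$ we put
$\Cas_{\mathfrak l}=-x_ax_a$. On an irreducible $\fg$-module $W$ the
operator $\Cas_\fg$ is a scalar $c(W)$, which is the sum of the
contributions of the simple ideals. On the adjoint module $\Cas_\fg=30$.

\begin{lemma}\label{lem:small}
Let $\fg$ be $\so(7)$, $\so(5)$, $\so(5)\oplus\so(3)$ or
$\su(3)\oplus\so(3)$. Let $W$ be a non-trivial irreducible real
$\fg$-module such that $c(W)$ is an integer and $c(W)\le30$. Then $W$ is
the vector module $\R^7$ of $\so(7)$, with $c=18$, or the vector module
$\R^5$ of $\so(5)$, with $c=20$, or a simple ideal of $\fg$, with
$c=30$.
\end{lemma}

\begin{proof}
On the complex module of highest weight $\lambda$, the Casimir
eigenvalue is proportional to $(\lambda,\lambda+2\rho)$
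\cite[\S22]{Hum}. In the usual coordinates it equals
\[
\frac{15}{n-2}\sum_i\lambda_i(\lambda_i+n-2i)\ \text{ for }\so(n),
\qquad
\frac{10}3(p^2+pq+q^2+3p+3q)\ \text{ for }\su(3).
\]
These expressions increase in each coordinate. The non-trivial modules
with $c\le30$ are therefore the following.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|cccc}
 & $\so(7)$ & $\so(5)$ & $\so(3)$ & $\su(3)$\\ \hline
spin module, or $\mathbb C^3$ and its dual
 & $63/4$ & $25/2$ & $45/4$ & $40/3$\\
vector module, $n=5,7$ & $18$ & $20$ & & \\
adjoint module & $30$ & $30$ & $30$ & $30$
\end{tabular}
\end{center}
If two simple ideals act non-trivially, the only values up to $30$ are
$\frac{25}2+\frac{45}4$ and $\frac{40}3+\frac{45}4$, which are not
integers. The vector and adjoint modules are of real type, so the claim
for real modules follows.
\end{proof}

\section{Deformation theory of instantons}\label{sec:def}

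Let $A$ be a $\Gt$-instanton on a principal bundle over $M$. An
\emph{infinitesimal deformation} of $A$ is a $1$-form $\epsilon$ with
values in the adjoint bundle such that
\begin{equation}\label{eq:def}
d^A\epsilon\wedge\psi=0,\qquad (d^A)^*\epsilon=0 .
\end{equation}
This is the definition in \cite{Sin}, where the first equation is
written as $d^A\epsilon\cdot\eta=0$ with $\eta$ the Killing spinor.
Couple $\nabla$ to $A$ and put
\[
(\curl\epsilon)(e_k)=\varphi_{ijk}(\nabla_{e_i}\epsilon)(e_j),\qquad
\dv\epsilon=(\nabla_{e_i}\epsilon)(e_i).
\]

\begin{prop}\label{prop:curl}
The equations \eqref{eq:def} are equivalent to
\begin{equation}\label{eq:curl}
\curl\epsilon=\frac{\tau_0}2\,\epsilon,\qquad \dv\epsilon=0 .
\end{equation}
\end{prop}

\begin{proof}
By the formula for the torsion,
\[
d^A\epsilon(X,Y)=(\nabla_X\epsilon)(Y)-(\nabla_Y\epsilon)(X)
-\tfrac{\tau_0}6\epsilon(X\times Y).
\]
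Contracting with $\varphi$ gives
$\varphi_{ijk}(d^A\epsilon)_{ij}=(2\curl\epsilon-\tau_0\epsilon)(e_k)$,
and we apply \eqref{eq:g2}. Since $e_i\times e_i=0$, we have
$(d^A)^*\epsilon=-\dv\epsilon$.
\end{proof}

\begin{rem}
Two general results of \cite{Sin} can be recovered at this point,
although we do not need them. Identify spinors with pairs $(f,Z)$ of a
function and a vector field, with Clifford multiplication
$Y\cdot(f,Z)=(\langle Y,Z\rangle,-fY-Y\times Z)$. The Dirac operator $D$
of $\nabla$ and $A$ sends $(0,\epsilon)$ to
$(\dv\epsilon,-\curl\epsilon)$. So \eqref{eq:curl} says that
$(0,\epsilon)\in\ker(D+\tau_0/2)$, which is \cite[Theorem 3.2]{Sin}. If
the structure group is abelian, then \eqref{eq:def} gives
$d{*}d\epsilon=d(\varphi\wedge d\epsilon)=\tau_0\psi\wedge d\epsilon=0$,
so $\epsilon$ is harmonic. For compact $M$ it vanishes, since the Ricci
curvature is positive. This argument for the rigidity of abelian
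instantons is in \cite[\S2.1.3]{BO}.
\end{rem}

\section{Instantons on homogeneous nearly $\Gt$ manifolds}\label{sec:hom}

\subsection{The normal homogeneous nearly $\Gt$ manifolds}

From now on $M=G/H$ is one of
\[
\frac{\mathrm{Spin}(7)}{\Gt},\qquad
\frac{\mathrm{SO}(5)}{\mathrm{SO}(3)},\qquad
\frac{\mathrm{Sp}(2)\times\mathrm{Sp}(1)}{\mathrm{Sp}(1)\times\mathrm{Sp}(1)},
\qquad
\frac{\mathrm{SU}(3)\times\mathrm{SU}(2)}{\mathrm{SU}(2)\times\mathrm U(1)} .
\]
These are the round sphere, the Berger space, the squashed sphere and
the Aloff--Wallach space. In the second, $\mathrm{SO}(3)$ acts
irreducibly on $\R^5$. The last two embeddings are described below.

Let $\m=\h^\perp\subset\fg$. The nearly $\Gt$ structure of $M$ has the
following standard description, see \cite[\S7]{AS} and \cite{FKMS}. The
$3$-form
\[
\varphi(X,Y,Z)=\langle[X,Y],Z\rangle,\qquad X,Y,Z\in\m,
\]
is a $\Gt$ form inducing the metric $-\frac1{30}B$, and it extends to an
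invariant nearly parallel structure with $\tau_0=6$. Its canonical
connection is induced by the connection on $G\to G/H$ whose horizontal
spaces are the left translates of $\m$. The scaling in \cite{Sin} is
$-\frac3{40}B$, with $\tau_0=4$. Neither a constant rescaling nor the
sign of $\varphi$ affects \eqref{eq:def}.

Thus $[X,Y]_\m=X\times Y$. The isotropy representation embeds $\h$ in
$\fg_2\subset\so(\m)$, and we let $\q$ be the orthogonal complement of
$\h$ in $\fg_2$. Since $\Lambda^2\m\cong\m\oplus\h\oplus\q$, the
$H$-module $\q$ can be read off from $\m$. Decompositions of modules
below refer to complexifications, and $V_n$ is the irreducible
$\fsp(1)$-module of dimension $n+1$.

\begin{itemize}
\item[--] On the round sphere $\q=0$.

\item[--] On the Berger space $\m=V_6$, so that
\begin{equation}\label{eq:berger}
\m\otimes\m=V_0\oplus V_2\oplus\dots\oplus V_{12},\qquad
\Lambda^2\m=V_2\oplus V_6\oplus V_{10},\qquad \q=V_{10}.
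\end{equation}

\item[--] On the last two spaces $\fg=\fa\oplus\fs$, where $\fa$ is
$\fsp(2)\cong\so(5)$ or $\su(3)$, and $\fs=\fsp(1)\cong\su(2)$. The
block diagonal subalgebra of $\fa$ is $\fk\oplus\fsp(1)$, with
$\fk=\fsp(1)$ or $\mathfrak u(1)$ respectively. Let $\m_4\subset\fa$ be
its orthogonal complement. Let $\fd$ be the diagonal in
$\fsp(1)\oplus\fs$, and let $\m_3=\{(2x,-3x)\}$ be the orthogonal
complement of $\fd$ there. Then
\[
\h=\fk\oplus\fd,\qquad \m=\m_3\oplus\m_4,\qquad
\m\cap\fs=0,\qquad \m\cap\fa=\m_4 .
\]
We have $\m_3=V_2$ and $\m_4=UV_1$, where $\fd$ acts on $V_n$, $\fk$
acts on $U$, and tensor signs are omitted. For $\fk=\fsp(1)$ the module
$U$ is the standard one. For $\fk=\mathfrak u(1)$ it is the sum
$F(3)\oplus F(-3)$ of two characters. In both cases $\Lambda^2U$ is
trivial, and the Clebsch--Gordan rule gives
\begin{equation}\label{eq:tensor}
\begin{aligned}
\m\otimes\m&=(V_0\oplus V_2\oplus V_4)\oplus2\,U(V_1\oplus V_3)
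 \oplus(U\otimes U)(V_0\oplus V_2),\\
\Lambda^2\m&=V_2\oplus U(V_1\oplus V_3)\oplus\Lambda^2\m_4,
 \qquad \Lambda^2\m_4=S^2U\oplus V_2 .
\end{aligned}
\end{equation}
Removing $\m$ and $\h$ from $\Lambda^2\m$ leaves
\begin{equation}\label{eq:q}
\q=\begin{cases}
UV_3&\text{on the squashed sphere,}\\
F(3)V_3\oplus F(-3)V_3\oplus F(6)\oplus F(-6)
&\text{on the Aloff--Wallach space.}
\end{cases}
\end{equation}
We write $\q_8$ for the real submodule of $\q$ with complexification
$UV_3$.
\end{itemize}

Let $e_i$ and $h_a$ be orthonormal bases of $\m$ and $\h$. By invariance
of the inner product,
\begin{equation}\label{eq:bracket}
[e_i,e_j]=\varphi_{ijk}e_k+\langle[h_a,e_i],e_j\rangle h_a .
\end{equation}
Contract with $\varphi$. As $\h\subset\fg_2$, the last term drops out by
\eqref{eq:g2}, and we obtain the basic identity
\begin{equation}\label{eq:nahm}
\varphi_{ijk}[e_i,e_j]=6e_k .
\end{equation}
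Equivalently, $\varphi_{ijk}e_ie_j=3e_k$ on every $\fg$-module.

\begin{lemma}\label{lem:cash}
The operator $\Cas_\h$ equals $12$ on $\m$. On $\h$ it equals $24$ for
the round sphere and $2$ for the Berger space. For the other two spaces
it equals $12$ on $\fd$, $20$ on $\fk=\fsp(1)$, and $0$ on
$\fk=\mathfrak u(1)$.
\end{lemma}

\begin{proof}
For $Y\in\m$, split $\ad Y$ into blocks with respect to $\h\oplus\m$.
This gives
\[
30|Y|^2=\|\ad Y\|^2=\sum_i|Y\times e_i|^2+2\sum_a|[h_a,Y]|^2
=6|Y|^2+2\langle\Cas_\h Y,Y\rangle ,
\]
so $\Cas_\h=12$ on $\m$. The trace of $\Cas_\h$ on $\fg$ is
$-B(h_a,h_a)=30\dim\h$. Its trace on $\h$ is therefore $30\dim\h-84$,
which settles the two cases where $\h$ is simple. In the other two,
$\fd\cong\m_3$ has eigenvalue $12$, and the trace gives the eigenvalue
on $\fk$.
\end{proof}

\subsection{Infinitesimal deformations of the canonical connection}

For a real orthogonal $H$-module $E$, let $\D(E)$ be the $G$-module of
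$1$-forms with values in $G\times_HE$ that satisfy
$\curl\epsilon=3\epsilon$ and $\dv\epsilon=0$. By Proposition
\ref{prop:curl}, the deformation spaces for the structure groups $H$ and
$\Gt$ are
\begin{equation}\label{eq:split}
\D(\h)\qquad\text{and}\qquad\D(\fg_2)=\D(\h)\oplus\D(\q).
\end{equation}

Let $W$ be a finite-dimensional real orthogonal $G$-module. For a linear
map $T\colon\m\to W$ write $T_j=T(e_j)$, and define
\[
(CT)_k=\varphi_{ijk}\,e_iT_j,\qquad \delta T=e_iT_i,\qquad
Z(W)=\{T\in\Hom(\m,W): CT=3T,\ \delta T=0\}.
\]
The operators $C$ and $\delta$ commute with $H$, so $Z(W)$ is an
$H$-module. If $W$ is trivial then $C=0$, so $Z(W)=0$.

\begin{prop}\label{prop:frob}
$\Hom_G(W,\D(E))\cong\Hom_H(E,Z(W))$.
\end{prop}

\begin{proof}
A $1$-form with values in $G\times_HE$ is an $H$-equivariant function
$G\to\Hom(\m,E)$, and $\nabla_{e_i}$ is the derivative along the curves
$g\exp(te_i)$. By Frobenius reciprocity, the $G$-maps
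$w\mapsto\epsilon_w$ from $W$ to such forms correspond bijectively to
the $H$-maps $\Phi\colon E\to\Hom(\m,W)$, through
\begin{equation}\label{eq:frob}
\langle\epsilon_w(g)(Y),u\rangle=\langle w,\;g\,\Phi(u)(Y)\rangle,
\qquad Y\in\m,\ u\in E .
\end{equation}
Differentiating \eqref{eq:frob} shows that $\curl$ and $\dv$ correspond
to $C$ and $\delta$.
\end{proof}

The space $\D(E)$ is closed and $G$-invariant, so by the Peter--Weyl
theorem its finite-dimensional submodules span a dense subspace. For
$E=\h$ and $E=\q$ we shall find that this span is finite-dimensional, so
it is all of $\D(E)$. The irreducible modules $W$ that occur are of real
type, so their multiplicities are the numbers $\dim\Hom_H(E,Z(W))$.

\begin{prop}\label{prop:cas}
If $\Cas_\fg$ acts on $W$ as a scalar $c$, then $\Cas_\h$ acts on $Z(W)$
as the same scalar.
\end{prop}

\begin{proof}
Let $T\in Z(W)$. By \eqref{eq:contr} and the skew-symmetry of $\psi$,
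\[
(C^2T)_m=\varphi_{mlk}\varphi_{ijk}\,e_le_iT_j
=e_je_mT_j-e_ie_iT_m-\psi_{mjli}\,e_le_iT_j .
\]
The first term is $-[e_m,e_j]T_j$, because $\delta T=0$. For the last
term, \eqref{eq:contr} and \eqref{eq:nahm} give
\[
-\psi_{mjli}\,e_le_i=\varphi_{mjk}\varphi_{lik}\,e_le_i-[e_m,e_j]
=3\varphi_{mjk}e_k-[e_m,e_j].
\]
Expanding the brackets by \eqref{eq:bracket}, we get
\[
(C^2T)_m=-e_ie_iT_m+\varphi_{mjk}e_kT_j-2h_aT([h_a,e_m]).
\]
The middle term is $-(CT)_m$, and $C^2T+CT=12T$. Hence
\[
2h_aT([h_a,e_m])+12T_m=-e_ie_iT_m .
\]
An element $h\in\h$ acts on $T$ by $(h\cdot T)(Y)=hT(Y)-T([h,Y])$. Since
$\Cas_\h=12$ on $\m$,
\[
(\Cas_\h T)_m=-h_ah_aT_m+2h_aT([h_a,e_m])+12T_m
=-(h_ah_a+e_ie_i)T_m=c\,T_m .\qedhere
\]
\end{proof}

\subsection{The structure group $H$}

\begin{prop}\label{prop:H}
On the squashed sphere $\D(\h)\cong\R^5$. On the other three spaces
$\D(\h)=0$.
\end{prop}

\begin{proof}
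Let $E$ be a minimal ideal of $\h$, and suppose that an irreducible
module $W$ occurs in $\D(E)$. Then $W$ is non-trivial. By Propositions
\ref{prop:frob} and \ref{prop:cas}, $c(W)$ is the eigenvalue of
$\Cas_\h$ on $E$. Comparing Lemmas \ref{lem:small} and \ref{lem:cash},
we see that this value is $20$. So $M$ is the squashed sphere, $E=\fk$
and $W=\R^5$.

The subalgebra $\fk\oplus\fsp(1)\cong\so(4)$ of $\fa\cong\so(5)$ is the
stabiliser of a unit vector $v\in\R^5$. Thus $\h$ and $\m_3$ annihilate
$v$, and $\m_4=v\wedge v^\perp$. In particular $\R^5=V_0\oplus UV_1$ as
an $H$-module. The module $\fk=S^2U$ occurs exactly once in
$\m\otimes\R^5=(V_2\oplus UV_1)\otimes(V_0\oplus UV_1)$, so the
multiplicity of $\R^5$ is at most one.

To see that it is one, consider the non-zero $H$-map
$\alpha\mapsto T^\alpha$ on $\fk$ given by
$T^\alpha(Y)=[\alpha,Y]v=\alpha Yv$. We have $\delta T^\alpha=0$ by
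Schur's lemma, as $\fk$ does not occur in $\R^5$. Since
$\m_4=v\wedge v^\perp$ and $\m_3v=0$, there is a constant $\kappa$ with
\[
XYv=\kappa\langle X,Y\rangle v\qquad\text{for }X\in\m_4,\ Y\in\m .
\]
Moreover $[\alpha,\m]\subset\m_4$. Therefore
\[
(CT^\alpha)_k
=\alpha\,\varphi_{ijk}e_ie_jv-\varphi_{ijk}[\alpha,e_i]e_jv
=3\alpha e_kv-\kappa\,\varphi_{ijk}\langle[\alpha,e_i],e_j\rangle v
=3T^\alpha_k ,
\]
by \eqref{eq:nahm} and \eqref{eq:g2}. Hence $T^\alpha\in Z(\R^5)$.
\end{proof}

\subsection{The structure group $\Gt$}

It remains to compute $\D(\q)$. We regard an element of
$\q\subset\so(\m)$ as a map $\m\to\m\subset\fg$. The next lemma is the
main step.

\begin{lemma}\label{lem:key}
For the adjoint module $\fg$ the following hold.
\begin{itemize}
\item[\textup{(i)}] $\q\subset Z(\fg)$.
\item[\textup{(ii)}] Taking the $\m$-component is an injective $H$-map
$Z(\fg)\to\Hom(\m,\m)\cong\m\otimes\m$.
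\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\alpha\in\q$. Since $\exp(t\alpha)\in\Gt$, the identity
\eqref{eq:nahm} holds for the basis $\exp(t\alpha)e_i$ with the same
coefficients $\varphi_{ijk}$. Differentiating at $t=0$ gives
$2\varphi_{ijk}[e_i,\alpha e_j]=6\alpha e_k$, that is,
$C\alpha=3\alpha$. For $X\in\fg$ we have
$\langle\delta\alpha,X\rangle=\langle[X,e_i],\alpha e_i\rangle$. This is
the inner product of $\alpha$ with the endomorphism $Y\mapsto[X,Y]_\m$
of $\m$. That endomorphism lies in $\h\oplus\Lambda^2_7=\q^\perp$, so
$\delta\alpha=0$.

(ii) If $T\in Z(\fg)$ takes values in $\h$, then $3T=CT$ takes values in
$[\m,\h]\subset\m$. So $T=0$.
\end{proof}

\begin{prop}\label{prop:q}
On the round sphere, the Berger space, the squashed sphere and the
Aloff--Wallach space, the module $\D(\q)$ is isomorphic respectively to
\[
0,\qquad \so(5),\qquad \fsp(2)\oplus\fsp(1),\qquad
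4\,\su(3)\oplus2\,\su(2).
\]
\end{prop}

\begin{proof}
On the round sphere $\q=0$. On the Berger space put $\fa=\fg$, $\fs=0$
and $\q_8=0$, so that the other three cases can be treated together.

By Lemma \ref{lem:key}(i) and Proposition \ref{prop:cas}, $\Cas_\h=30$
on $\q$. Propositions \ref{prop:frob} and \ref{prop:cas} then show that
every irreducible submodule $W$ of $\D(\q)$ has $c(W)=30$, so it is a
simple ideal of $\fg$ by Lemma \ref{lem:small}. Hence
\[
\D(\q)\cong n_\fa\,\fa\oplus n_\fs\,\fs,\qquad
n_\fa=\dim\Hom_H(\q,Z(\fa)),\quad n_\fs=\dim\Hom_H(\q,Z(\fs)).
\]
As $Z(\fg)=Z(\fa)\oplus Z(\fs)$, Lemma \ref{lem:key}(ii) gives
\begin{equation}\label{eq:upper}
n_\fa+n_\fs\le\dim\Hom_H(\q,\m\otimes\m).
\end{equation}

Let $\pi_\fa,\pi_\fs$ be the projections of $\fg$ onto $\fa$ and $\fs$.
By Lemma \ref{lem:key}(i), $\alpha\mapsto\pi_\fa\circ\alpha$ and
$\alpha\mapsto\pi_\fs\circ\alpha$ are $H$-maps from $\q$ to $Z(\fa)$ and
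$Z(\fs)$. The first is injective, since $\m\cap\fs=0$. The second is
injective on $\q_8$. Indeed, on the last two spaces
$\pi_\fs\circ\alpha=0$ means that the skew map $\alpha$ takes values in
$\m\cap\fa=\m_4$. Then $\alpha\in\Lambda^2\m_4$, which has no
constituent in common with $\q_8$ by \eqref{eq:tensor}. Therefore
\begin{equation}\label{eq:lower}
n_\fa\ge\dim\Hom_H(\q,\q),\qquad n_\fs\ge\dim\Hom_H(\q,\q_8).
\end{equation}

We read off the three dimensions from \eqref{eq:berger}--\eqref{eq:q}.
The complexification of $\q$ is multiplicity free. Each constituent of
$\q_8$ occurs twice in $\m\otimes\m$, and each of $V_{10}$, $F(6)$ and
$F(-6)$ occurs once.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|ccc}
 & $\dim\Hom_H(\q,\q)$ & $\dim\Hom_H(\q,\q_8)$
 & $\dim\Hom_H(\q,\m\otimes\m)$\\ \hline
Berger space & $1$ & $0$ & $1$\\
squashed sphere & $1$ & $1$ & $2$\\
Aloff--Wallach space & $4$ & $2$ & $6$
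\end{tabular}
\end{center}
In each row the last entry is the sum of the first two. By
\eqref{eq:upper}, both inequalities in \eqref{eq:lower} are equalities.
\end{proof}

Combining \eqref{eq:split} with Propositions \ref{prop:H} and
\ref{prop:q}, we obtain the theorem.

\begin{thm}[{Singhal \cite[Theorem 4.6]{Sin}}]\label{thm:main}
On the four normal homogeneous nearly $\Gt$ manifolds $G/H$, the
infinitesimal deformations of the canonical connection form the
following real $G$-modules.
\begin{center}
\renewcommand{\arraystretch}{2.1}
\begin{tabular}{c|c|c}
\hline
$G/H$ & Structure group $H$ & Structure group $\Gt$\\ \hline
$\mathrm{Spin}(7)/\Gt$ & $0$ & $0$\\
$\mathrm{SO}(5)/\mathrm{SO}(3)$ & $0$ & $\so(5)$\\
$\dfrac{\mathrm{Sp}(2)\times\mathrm{Sp}(1)}{\mathrm{Sp}(1)\times\mathrm{Sp}(1)}$
 & $\R^5$ & $\fsp(2)\oplus\fsp(1)\oplus\R^5$\\
$\dfrac{\mathrm{SU}(3)\times\mathrm{SU}(2)}{\mathrm{SU}(2)\times\mathrm U(1)}$
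 & $0$ & $2\,\su(2)\oplus4\,\su(3)$\\[1ex]
\hline
\end{tabular}
\end{center}
Here $\R^5$ is the irreducible $5$-dimensional real representation of
$\mathrm{Sp}(2)$, on which the second factor of $G$ acts trivially.
\end{thm}

\subsection{Description of the deformation spaces}

The proof also identifies the deformations. Each $\xi\in\End_H(\q)$
defines an invariant $2$-form $\omega_\xi$ with values in $G\times_H\q$,
by
\[
\langle\omega_\xi(X,Y),\alpha\rangle=\langle X,\xi(\alpha)Y\rangle,
\qquad X,Y\in\m,\ \alpha\in\q .
\]

\begin{cor}\label{cor:killing}
The space $\D(\q)$ is spanned by the contractions of the forms
$\omega_\xi$ with the Killing fields generated by $\fg$.
\end{cor}

\begin{proof}
Equality in \eqref{eq:lower} shows that every $H$-map from $\q$ to
$Z(\fa)$ or $Z(\fs)$ has the form $\alpha\mapsto\pi\circ\xi(\alpha)$,
where $\pi$ is the corresponding projection and $\xi\in\End_H(\q)$. For
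$w$ in that ideal, \eqref{eq:frob} becomes
$\langle\epsilon_w(g)(Y),\alpha\rangle
=\langle\Ad(g^{-1})w,\xi(\alpha)Y\rangle$. The Killing field generated
by $w$ corresponds to the function $g\mapsto(\Ad(g^{-1})w)_\m$, so
$\epsilon_w$ is its contraction with $\omega_\xi$.
\end{proof}

On the Aloff--Wallach space, \cite[\S4.5]{Sin} obtains two copies of
$\fg$ by contraction and leaves two further copies of $\su(3)$ without a
description. Corollary \ref{cor:killing} shows that they arise in the
same way, the point being that $\End_H(\q)$ has real dimension four. We
do not address whether these deformations are integrable.

\end{document}
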